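\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Pro}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\rtimes^{\rho}G}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ktop}{K^{\mathrm{top}}}
\newcommand{\EG}{\underline{E}G}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title[The twisted Baum--Connes morphism]{The twisted Baum--Connes morphism and the universal property of Kasparov theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-unitary representations, crossed products, Baum--Connes conjecture}
\subjclass[2020]{19K35, 46L80, 22D12, 22D15}

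\begin{document}

\begin{abstract}
A finite-dimensional representation of a locally compact group, unitary or not, determines twisted versions of the maximal and reduced crossed products. Gomez-Aparicio proved that the assembly maps for these Banach algebras are injective if the group has a $\gamma$ element, and bijective if $\gamma=1$. We give a short proof, for arbitrary coefficients. The universal property of Kasparov theory replaces Banach $KK$-theory, and one elementary norm estimate settles the case of proper coefficients.

\medskip
\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte des th\'eor\`emes d'injectivit\'e et de bijectivit\'e de Gomez-Aparicio pour le morphisme de Baum--Connes tordu. Elle repose sur la propri\'et\'e universelle de la th\'eorie de Kasparov et sur une comparaison \'el\'ementaire de normes.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

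Fix a $\sigma$-compact locally compact group $G$ and a continuous representation $\rho:G\to GL_n(\CC)$, $n\geq1$. In her work on a strengthening of property (T), Gomez-Aparicio \cite{GA07} completed $C_c(G)$ in the norms
\[
\sup_{\pi}\|(\pi\otimes\rho)(f)\|\qquad\text{and}\qquad\|(\lambda\otimes\rho)(f)\|,
\]
where $\pi$ is an arbitrary unitary representation and $\lambda$ is the regular one. With coefficients in a $G$-$C^*$-algebra $B$, the same procedure gives Banach algebras $B\G$ and $B\rtimes^\rho_rG$. In \cite{GA08} she constructed twisted Baum--Connes morphisms
\[
\mu^B_\rho:\Ktop(G,B)\to K(B\G),\qquad
\mu^B_{\rho,r}:\Ktop(G,B)\to K(B\rtimes^\rho_rG).
\]
Here $\Ktop(G,B)=\varinjlim KK_G(C_0(X),B)$, with $X$ running over the closed invariant $G$-compact subsets of the universal proper $G$-space $\EG$. The trivial representation gives the assembly maps of \cite{BCH}.

The classical assembly maps are studied by the Dirac--dual Dirac method of Kasparov \cite{Kas}, put in general form by Tu \cite{Tu}. Let us say that $\gamma\in KK_G(\CC,\CC)$ \emph{factors through a proper algebra} if $\gamma=\eta\otimes_Ad$ for some proper $G$-$C^*$-algebra $A$, some $\eta\in KK_G(\CC,A)$ and some $d\in KK_G(A,\CC)$. Our purpose is to give a simpler proof of the two main results of \cite{GA08}, Th\'eor\`emes 3.8 and 3.7, which extend this method to the twisted morphisms.

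\begin{Theo}[Gomez-Aparicio]\label{inj}
Assume that for each $G$-compact $X\subset\EG$ some element of $KK_G(\CC,\CC)$ factors through a proper algebra and pulls back to $1$ in $KK_{G\ltimes X}(C_0(X),C_0(X))$. Then $\mu^B_\rho$ and $\mu^B_{\rho,r}$ are injective for every $\rho$ and every $G$-$C^*$-algebra $B$.
\end{Theo}

\begin{Theo}[Gomez-Aparicio]\label{bij}
Assume that $1\in KK_G(\CC,\CC)$ factors through a proper algebra. Then $\mu^B_\rho$ and $\mu^B_{\rho,r}$ are bijective for every $\rho$ and every $G$-$C^*$-algebra $B$.
\end{Theo}

The first theorem applies, for instance, to closed subgroups of connected Lie groups \cite{Kas}, and the second to a-T-menable groups \cite{HK}. For groups with property (T), see \cite{GA09}.

The proof in \cite{GA08} takes place in Lafforgue's Banach $KK$-theory \cite{Laf}. A descent morphism is constructed on cycles. Two homotopies built from cones of Banach modules show that it is functorial and compatible with direct sums of representations, and a factorization of Kasparov elements gives compatibility with products. Proper coefficients are treated by means of a dense hereditary subalgebra.

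We do without these steps. The functor $B\mapsto K(B\G)$ is homotopy invariant, split exact and stable, so Kasparov elements act on it, and all the compatibilities are automatic. The twisted and untwisted norms are equivalent on functions supported in a fixed compact set. For proper $B$, this makes the two crossed products completions of the same increasing union of Banach algebras, so they have the same $K$-theory. Banach $KK$-theory appears only in \S\ref{comparison}, where we check that our morphisms are those of \cite{GA08}.

Apart from standard facts, we quote two theorems, both about $C^*$-algebras and neither involving $\rho$. One is Thomsen's universal property of $KK_G$ \cite{Tho,Mey}, which takes the place of the factorization just mentioned. The other is the bijectivity of the classical assembly map for proper coefficients \cite{CEM}, which \cite{GA08} also quotes.

Several of the ideas are borrowed. The passage through $\rho\oplus1_G$ is from \cite{GA08}, and \S\ref{gamma} is the usual argument of Kasparov and Tu. Cutting down supports over a proper space goes back at least to \cite[\S1.7]{Laf}. Meyer and Nest \cite{MN} use the universal property to construct functors and verify identities, and they define assembly for any functor on $KK_G$. Related results are in \cite{BEW} for exotic $C^*$-completions and in \cite{Par} for Banach algebras.

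The closest argument we know is in the recent preprint \cite{Can}, of which we have seen only excerpts. It compares the $I$-norm completion with other Banach completions for amenable or a-T-menable groupoids. Like the proof below, it uses the universal property, an arrow category for naturality, and a directed union of subalgebras together with continuity of $K$-theory. We claim no priority for this scheme. The comparison there starts from a norm of $L^1$ type, which does not in general dominate the twisted norm: for discrete $G$, the twisted norm of $\delta_g$ is $\|\rho(g)\|$. What is specific to the present problem is the direct comparison with the $C^*$-norm, valid also for non-discrete groups (Proposition~\ref{local}), and the identification of the assembly maps (Proposition~\ref{same}).

\section{Twisted crossed products}

\subsection{Definitions and a comparison of norms}
Until \S\ref{countable}, where these restrictions are removed, $G$ and all locally compact spaces are second countable, and $G$-$C^*$-algebras are separable. Morphisms of $G$-$C^*$-algebras are equivariant $*$-homomorphisms, and $K$ means $K_0$.

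From now on $B\rtimes G$ denotes \emph{either} the maximal \emph{or} the reduced crossed product, the choice being fixed, and we drop the index $r$. It is a completion of $C_c(G,B)$, with product
\[
(f_1*f_2)(g)=\int_Gf_1(s)\,s\bigl(f_2(s^{-1}g)\bigr)\,ds,
\]
and we write $\|f\|$ for its norm. We refer to \cite{Wil} for its basic properties.

We shall use the \emph{continuity} of $K$-theory \cite[\S\S3--5]{Bla}: if a Banach algebra $R$ is the inductive limit of a directed system of Banach algebras $R_i$ with contractive connecting morphisms, then $K(R)=\varinjlim K(R_i)$. This applies in particular to a directed family of closed subalgebras with dense union.

\begin{Def}[\cite{GA08}]
Let $\rho_{ij}$ be the matrix entries of $\rho$. The map
\[
C_c(G,B)\to M_n(B\rtimes G),\qquad f\mapsto(\rho_{ij}f)_{i,j},
\]
where $\rho_{ij}f$ is the pointwise product, is an injective algebra homomorphism. The \emph{twisted crossed product} $B\G$ is the completion of $C_c(G,B)$ in the induced norm $\|f\|_\rho$.
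\end{Def}

If $1_G$ is the trivial representation, then $\|f\|_{1_G}=\|f\|$. Moreover,
\begin{equation}\label{norms}
\|f\|_{\rho\oplus\sigma}=\max(\|f\|_\rho,\|f\|_\sigma),\qquad
\|f\|_\rho\leq\int_G\|f(g)\|_B\,\|\rho(g)\|\,dg.
\end{equation}
By this inequality, the functions $h\otimes b:g\mapsto h(g)b$, with $h\in C_c(G)$ and $b$ in any given dense subset of $B$, span a dense subspace of $B\G$. Hence, for a locally compact space $S$ with trivial action,
\begin{equation}\label{param}
C_0(S,B)\G=C_0(S,B\G),
\end{equation}
both sides being the closed span of the same elementary tensors in $C_0(S,M_n(B\rtimes G))$. In particular, replacing $B$ by $C_0(\RR,B)$ gives all our results for $K_1$.

The following estimate is the only one that we need. It rests on the classical fact that coefficients of $\lambda$, that is, elements of Eymard's Fourier algebra, act on crossed products by pointwise multiplication.

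\begin{Pro}\label{local}
For each compact $C\subset G$ there is $M>0$ such that
\[
M^{-1}\|f\|\leq\|f\|_\rho\leq M\|f\|
\]
for all $f\in C_c(G,B)$ supported in $C$.
\end{Pro}

\begin{proof}
Let $e_g$ be the canonical unitary multipliers of $B\rtimes G$. The map $f\mapsto\int f(g)e_g\otimes\lambda(g)\,dg$ extends to a $*$-homomorphism from $B\rtimes G$ to the multipliers of $(B\rtimes G)\otimes\cK(L^2G)$. This holds by universality in the maximal case and by Fell absorption in the reduced case. Applying a vector functional to the second factor gives, for $\xi,\zeta\in C_c(G)$,
\begin{equation}\label{fourier}
\|vf\|\leq\|\xi\|_2\|\zeta\|_2\|f\|,\qquad\text{where }
v(g)=\int_G\xi(s)\zeta(g^{-1}s)\,ds.
\end{equation}
Choose $\chi,\psi\in C_c(G)$ with $\int\chi=1$ and $\psi=1$ on $C\cdot\supp\chi$. Since $\rho(s)\rho(g^{-1}s)^{-1}=\rho(g)$, we have
\[
\rho(g)=\int_G\psi(s)\rho(s)\cdot\chi(g^{-1}s)\rho(g^{-1}s)^{-1}\,ds
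\qquad(g\in C).
\]
Thus each $\rho_{ij}$ agrees on $C$ with a sum of $n$ functions $v$ as in \eqref{fourier}, which proves the upper bound. The same applies to the functions $\rho'_{ij}(g)=\rho_{ij}(g^{-1})$, since they are the entries of the contragredient representation. As $f=\sum_j\rho'_{1j}\rho_{j1}f$, there is a constant $M'$ with
\[
\|f\|\leq M'\sum_j\|\rho_{j1}f\|\leq nM'\|f\|_\rho.\qedhere
\]
\end{proof}

\subsection{Functorial properties}
A morphism $\theta:A\to B$ induces a $*$-homomorphism $M_n(A\rtimes G)\to M_n(B\rtimes G)$. It restricts to a contractive homomorphism $A\G\to B\G$, which sends $f$ to $\theta\circ f$ and is again denoted by $\theta$. We obtain a functor
\[
F_\rho(B)=K(B\G).
\]

\begin{Def}
A functor $F$ from $G$-$C^*$-algebras to an additive category is \emph{admissible} if it has the following three properties.
\begin{enumerate}
\item \emph{Homotopy invariance.} The evaluations $C([0,1],B)\to B$ at $0$ and $1$ have the same image under $F$.
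\item \emph{Split exactness.} If $q:A\to Q$ and $s:Q\to A$ are morphisms with $qs=\mathrm{id}$, and $I=\ker q$, then the inclusion and $s$ induce an isomorphism $F(I)\oplus F(Q)\to F(A)$.
\item \emph{Stability.} If $H\neq0$ and $H'$ are separable Hilbert spaces with unitary representations of $G$, then the corner inclusion induces an isomorphism $F(B\otimes\cK(H))\to F(B\otimes\cK(H\oplus H'))$.
\end{enumerate}
\end{Def}

\begin{Pro}\label{admissible}
The functor $F_\rho$ is admissible.
\end{Pro}

\begin{proof}
(1) This follows from \eqref{param} and homotopy invariance of $K$-theory.

(2) Since $I\rtimes G$ is an ideal of $A\rtimes G$, the algebra $I\G$ is the closure of $C_c(G,I)$ in $A\G$. The operator $1-sq$ is a bounded projection of $A\G$ onto the kernel of $q:A\G\to Q\G$, and it maps $C_c(G,A)$ onto $C_c(G,I)$. This kernel is therefore $I\G$. We thus have a split extension of Banach algebras, and $K$-theory is split exact.

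(3) Let $u$ be the representation on $H$. The usual isomorphism between the crossed products of $B\otimes\cK(H)$ for the actions $\operatorname{Ad}u$ and $\mathrm{id}$ on $\cK(H)$ sends $f$ to $g\mapsto f(g)(1\otimes u_g)$. It commutes with multiplication by the scalar functions $\rho_{ij}$, so it preserves the twisted norms. It also commutes with corner inclusions. We may therefore assume that $G$ acts trivially on $H$ and $H'$.

Fix a line in $H$, and let $H_0$ run over the finite-dimensional subspaces containing it. The algebras
\[
(B\otimes\cK(H_0))\G\cong M_{\dim H_0}(B\G)
\]
form a directed family of closed subalgebras of $(B\otimes\cK(H))\G$ with dense union. By matrix stability and continuity of $K$-theory, the line induces an isomorphism $F_\rho(B)\to F_\rho(B\otimes\cK(H))$. The same line does so for $H\oplus H'$, and (3) follows.
\end{proof}

\section{The twisted Baum--Connes morphism}

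\subsection{Action of Kasparov elements}
We regard $KK_G$ as an additive category whose objects are the separable $G$-$C^*$-algebras and whose composition is the Kasparov product. The following theorem is due to Higson \cite{Hig} when $G$ is trivial. We state it in the form given by Meyer.

\begin{Theo}[\cite{Tho,Mey}]\label{universal}
The canonical functor from separable $G$-$C^*$-algebras to $KK_G$ is admissible. Every admissible functor factors through it by a unique additive functor on $KK_G$.
\end{Theo}

We keep the same letter for the extended functor. By Proposition~\ref{admissible}, each $x\in KK_G(A,B)$ gives a homomorphism $F_\rho(x):F_\rho(A)\to F_\rho(B)$, and $F_\rho(x\otimes_By)=F_\rho(y)F_\rho(x)$. Natural transformations extend too, by a standard argument (compare \cite{MN,Can}).

\begin{Lemma}\label{natural}
Let $t:F\to F'$ be a natural transformation of admissible functors. Then $t_BF(x)=F'(x)t_A$ for every $x\in KK_G(A,B)$.
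\end{Lemma}

\begin{proof}
Consider $B\mapsto t_B$ as a functor to the additive category of arrows and commutative squares. It is admissible, so it extends to $KK_G$. By uniqueness, the source and target of this extension are the extensions of $F$ and $F'$. Its value on $x$ is the required commutative square.
\end{proof}

\subsection{Construction of the morphism}
Let $X\subset\EG$ be $G$-compact. Choose a cut-off function, that is, $c\geq0$ in $C_c(X)$ with $\int_Gc(g^{-1}z)\,dg=1$ for all $z\in X$. Then
\[
p_X(g)(z)=\sqrt{c(z)c(g^{-1}z)}
\]
is an idempotent in $C_c(G,C_0(X))$. Cut-off functions form a convex set, so the class $[p_X]\in F_\rho(C_0(X))$ does not depend on $c$. If $X\subset X'$, restriction sends $[p_{X'}]$ to $[p_X]$. This justifies the following definition.

\begin{Def}\label{assembly}
The morphism $\mu^B_\rho:\Ktop(G,B)\to F_\rho(B)$ is given by
\[
\mu^B_\rho(x)=F_\rho(x)[p_X],\qquad x\in KK_G(C_0(X),B).
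\]
\end{Def}

Because $F_\rho$ is a functor on $KK_G$, we have
\begin{equation}\label{product}
\mu^{B'}_\rho(x\otimes_By)=F_\rho(y)\,\mu^B_\rho(x)
\qquad\text{for }y\in KK_G(B,B').
\end{equation}
By \eqref{norms}, the identity of $C_c(G,B)$ extends to a homomorphism $i_\rho:B\rtimes^{\rho\oplus\sigma}G\to B\G$, and likewise for $\sigma$. These maps are natural in $B$ and fix $p_X$. Lemma~\ref{natural} gives
\begin{equation}\label{sum}
\mu^B_\rho=i_{\rho*}\,\mu^B_{\rho\oplus\sigma},\qquad
\mu^B_\sigma=i_{\sigma*}\,\mu^B_{\rho\oplus\sigma}.
\end{equation}
For the same reason, the map from the maximal to the reduced twisted crossed product carries the maximal morphism to the reduced one.

\begin{Rem}\label{classical}
Kasparov's descent $j_G$ \cite[Theorem 3.11]{Kas} also extends $F_{1_G}$ to $KK_G$. By uniqueness, $F_{1_G}(x)$ is the product with $j_G(x)$, so $\mu^B_{1_G}$ is the classical assembly map. If $\Delta$ is the modular function, the idempotents $\Delta^{-t/2}p_X$, $0\leq t\leq1$, join $p_X$ to the self-adjoint projection usually used to define that map.
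\end{Rem}

\subsection{Agreement with the original definition}\label{comparison}
In \cite[D\'efinition 2.17]{GA08}, the twisted morphism is $x\mapsto\Sigma(j_\rho(x))[p_X]$. Here
\[
\Sigma:KK^{\mathrm{ban}}(R,R')\to\Hom(K(R),K(R'))
\]
is Lafforgue's homomorphism \cite[Proposition 1.2.9]{Laf}. We need to know only that it is natural in $R$ and sends $1_R$ to the identity.

To describe $j_\rho$, let $(E,T)$ be a cycle for $KK_G(A,B)$. The off-diagonal corners $E\G$ and $\overline E\G$ of $\cK(E\oplus B)\G$ form a Banach pair over $B\G$. Kasparov's descent, tensored with $M_n(\CC)$, restricts to an action of $A\G$ and of $T$ on this pair. The result represents $j_\rho[E,T]\in KK^{\mathrm{ban}}(A\G,B\G)$.

\begin{Rem}
The original definition presupposes that $j_\rho$ is well defined. Here is the verification, following \cite[\S2.1]{GA08} for the first part. For $a\in C_c(G,A)$, the operators $[a,T]$ and $a(1-T^2)$ are convolutions by the functions
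\[
g\mapsto a(g)g(T)-Ta(g),\qquad g\mapsto a(g)g(1-T^2),
\]
which lie in $C_c(G,\cK(E))$. Products from $C_c(G,E)*C_c(G,\overline E)$ act as rank-one operators. They span a dense subspace of $\cK(E)\G$, by \eqref{norms} and an approximate identity in $C_c(G)$. So the two operators are compact, and we have a Banach cycle.

A cycle $(E,T)$ over $C([0,1],B)$ gives, by \eqref{param}, a Banach homotopy. Its fibre at $t$ is the quotient by the closed span of the elements $\xi\varphi$, with $\varphi\in C[0,1]$ and $\varphi(t)=0$. The quotient norm of $\xi$ is $\|\xi_t\|$, because $s\mapsto\|\xi_s\|$ is continuous with supremum $\|\xi\|$. So the fibre is the pair attached to $E_t$, and $j_\rho$ respects homotopy. It plainly respects direct sums. No countability assumption is used here.
\end{Rem}

\begin{Pro}\label{same}
We have $\Sigma(j_\rho(x))=F_\rho(x)$ for all $x\in KK_G(A,B)$. Hence Definition~\ref{assembly} gives the morphisms of \cite{GA08}.
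\end{Pro}

\begin{proof}
This is Yoneda's argument. Fix $B$ and consider
\[
\Phi=\Sigma\circ j_\rho:KK_G(A,B)\to\Hom(F_\rho(A),F_\rho(B)).
\]
As functors of $A$, with values in the opposite of the category of abelian groups, both sides are defined on $KK_G$ and hence admissible. Pulling a cycle back along a morphism $A'\to A$ changes only the left action, so it commutes with $j_\rho$ already on cycles. Thus $\Phi$ is a natural transformation. By Lemma~\ref{natural},
\[
\Phi(x)=\Phi(x\otimes_B1_B)=\Phi(1_B)\circ F_\rho(x).
\]
Finally, $j_\rho(1_B)$ is the unit cycle $(B\G,0)$, so $\Phi(1_B)=\mathrm{id}$.
\end{proof}

\section{Groups with a \texorpdfstring{$\gamma$}{gamma} element}

\subsection{Proper coefficients}
A $G$-$C^*$-algebra $B$ is \emph{proper} if there are a locally compact proper $G$-space $Z$ and an equivariant $*$-homomorphism from $C_0(Z)$ to the central multipliers of $B$ such that $C_0(Z)B$ is dense in $B$. Chabert, Echterhoff and Meyer \cite{CEM} proved that the classical assembly map $\Ktop(G,B)\to K(B\rtimes G)$ is then bijective. For such $B$ the maximal and reduced crossed products coincide.

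\begin{Theo}\label{proper}
The morphism $\mu^B_\rho$ is bijective whenever $B$ is proper.
\end{Theo}

We deduce this from the next lemma.

\begin{Lemma}\label{union}
If $B$ is proper, then $i_{\rho*}:F_{\rho\oplus\sigma}(B)\to F_\rho(B)$ is bijective for all $\rho$ and $\sigma$, and by symmetry so is $i_{\sigma*}$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{proper}]
Take $\sigma=1_G$. By \eqref{sum} and the lemma,
\[
\mu^B_\rho=i_{\rho*}\,(i_{1_G*})^{-1}\,\mu^B_{1_G}.
\]
The map $\mu^B_{1_G}$ is bijective by Remark~\ref{classical} and \cite{CEM}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{union}]
For a relatively compact open set $U\subset Z$, let $B_U$ be the ideal $\overline{C_0(U)B}$, so that $g(B_U)=B_{gU}$. Put
\[
D_U=\{f\in C_c(G,B): f(g)\in B_U\cap B_{gU}\text{ for all }g\in G\}.
\]
This is a subalgebra: in the integral defining $(f_1*f_2)(g)$, the first factor lies in $B_U$ and the second in $B_{gU}$. If $U\cap gU=\emptyset$, then $B_U\cap B_{gU}=B_UB_{gU}=0$. So all elements of $D_U$ are supported in
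\[
\{g\in G:\overline U\cap g\overline U\neq\emptyset\},
\]
which is compact because $Z$ is proper. By Proposition~\ref{local}, the norms $\|\cdot\|_{\rho\oplus\sigma}$ and $\|\cdot\|_\rho$ are equivalent on $D_U$. Therefore $i_\rho$ maps the closure of $D_U$ in $B\rtimes^{\rho\oplus\sigma}G$ isomorphically onto its closure in $B\G$.

The algebras $D_U$ form a directed family. Their union is dense in both completions: for $h\in C_c(G)$, $\varphi\in C_c(Z)$ and $b\in B$, the function $h\otimes\varphi b$ lies in $D_U$ as soon as $U$ contains $\supp\varphi$ and $(\supp h)^{-1}\supp\varphi$. Continuity of $K$-theory finishes the proof.
\end{proof}

\subsection{The \texorpdfstring{$\gamma$}{gamma} element}\label{gamma}
Let $\gamma=\eta\otimes_Ad$ with $A$ proper. Write $\gamma_B$, $\eta_B$, $d_B$ for the exterior products with $1_B$, so that $\gamma_B=\eta_B\otimes_{A\otimes B}d_B$. The algebra $A\otimes B$ is proper, so $\mu^{A\otimes B}_\rho$ is bijective. If $\mu^B_\rho(x)=0$, then $\mu^{A\otimes B}_\rho(x\otimes_B\eta_B)=0$ by \eqref{product}, and hence $x\otimes_B\eta_B=0$. This shows that
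\begin{equation}\label{kernel}
\mu^B_\rho(x)=0\quad\Longrightarrow\quad x\otimes_B\gamma_B=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{bij}]
Here $\gamma=1$, so \eqref{kernel} gives injectivity. Given $y\in F_\rho(B)$, choose $x$ with $\mu^{A\otimes B}_\rho(x)=F_\rho(\eta_B)y$. By \eqref{product},
\[
\mu^B_\rho(x\otimes_{A\otimes B}d_B)=F_\rho(d_B)F_\rho(\eta_B)y=F_\rho(\gamma_B)y=y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inj}]
Let $x\in KK_G(C_0(X),B)$ satisfy $\mu^B_\rho(x)=0$, and let $\gamma$ be the element that the hypothesis provides for $X$. Forgetting the $C_0(X)$-linear structure gives $\gamma_{C_0(X)}=1$ in $KK_G(C_0(X),C_0(X))$. Since the exterior Kasparov product is commutative,
\[
x=\gamma_{C_0(X)}\otimes_{C_0(X)}x=x\otimes_B\gamma_B.
\]
This vanishes in $\Ktop(G,B)$ by \eqref{kernel}.
\end{proof}

\subsection{Countability assumptions}\label{countable}
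The proof is complete under the usual conventions of Kasparov theory. The statements in \cite{GA08} assume only that $G$ is $\sigma$-compact, and three routine reductions give that generality.

\smallskip\noindent\emph{The coefficient algebra.}
Since $G$ is $\sigma$-compact, any $B$ is the directed union of its separable invariant subalgebras $B_i$. A Kasparov cycle or homotopy with separable first variable is defined over some $B_i$, so $\Ktop(G,B)=\varinjlim\Ktop(G,B_i)$. Each $f\in C_c(G,B)$ takes its values in some $B_i$, and $\|f\|$ is the limit of its norms in the algebras $B_i\rtimes G$. Indeed, in the reduced case these norms all equal $\|f\|$. In the maximal case their limit is a $C^*$-norm lying between the maximal norm and the $L^1$-norm, so it is the maximal norm. The same holds for matrices. Hence $B\G=\varinjlim B_i\G$ and $F_\rho(B)=\varinjlim F_\rho(B_i)$.

Set $\mu^B_\rho=\varinjlim\mu^{B_i}_\rho$. Injectivity and bijectivity pass to this limit. It is again the morphism of \cite{GA08}: for the inclusion $\iota:B_i\to B$, the proof of Proposition~\ref{same} applies to $x\mapsto\Phi(\iota_*x)$ and gives
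\[
\Phi(\iota_*x)=\Phi(\iota^*1_B)\,F_\rho(x)=F_\rho(\iota)F_\rho(x).
\]

\smallskip\noindent\emph{The proper algebra.}
Let $A$ be proper over $Z$, with no countability assumption. The element $\eta$ comes from a separable invariant subalgebra $A_0$. Choose a sequence $\varphi_k\in C_0(Z)$ with $\varphi_ka\to a$ for all $a\in A_0$. Its translates generate a separable $C^*$-subalgebra $C_0(Z')\subset C_0(Z)$. The $G$-space $Z'$ is proper, since properness means that $g\mapsto\|\varphi\,g(\psi)\|$ vanishes at infinity for all $\varphi,\psi\in C_0(Z')$. The closed span $A'$ of $C_0(Z')A_0$ is separable, is proper over $Z'$ and contains $A_0$. Restricting $d$ to $A'$ shows that $\gamma$ factors through $A'$.

\smallskip\noindent\emph{The group.}
Second countability of $G$ was needed only for the separability of $C_0(X)$, for Theorem~\ref{universal} and for \cite{CEM}. Let $N$ run over the compact normal subgroups with $G/N$ second countable. By the Kakutani--Kodaira theorem \cite[\S2.B]{CH}, every countable intersection of neighbourhoods of the identity contains such an $N$. Hence every continuous isometric action of $G$ on a separable Banach space factors through some $G/N$. It follows that
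\[
KK_G(A,B)=\varinjlim KK_{G/N}(A,B)
\]
for separable $A$ and $B$, compatibly with products. The extensions of an admissible functor to the categories $KK_{G/N}$ agree with one another by uniqueness, so Theorem~\ref{universal} holds for $G$.

Fix one such subgroup $N_0$. The space $\underline E(G/N_0)$ is universal for $G$ and for all $G/N$ with $N\subset N_0$, and with this model $C_0(X)$ is separable. A separable algebra $B$ that is proper over a second countable space is a proper $G/N$-algebra for small $N$. Averaging over $N$ shows that the subalgebras $B\rtimes(G/N)$ have dense union in $B\rtimes G$. Their inclusions are natural in the coefficient algebra and fix $p_X$. By Lemma~\ref{natural} and continuity, the classical assembly map for $G$ and $B$ is the limit of those for the groups $G/N$, and so it is bijective. This proves Theorems~\ref{inj} and~\ref{bij} as stated.

\end{document}
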